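\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Integral Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every combinatorial polyhedron determines a circle packing, and the polyhedron is called integral if all curvatures in this packing can be made integers. Kontorovich and Nakamura posed the problem of classifying integral polyhedra. The superintegral ones, whose reflection groups are arithmetic, were recently sorted into three commensurability classes. We treat the general case, where the groups need not be arithmetic. An integral polyhedron determines a field $\Q(\sqrt{-d})$, and we prove that $d$ always divides $30$. The known examples have $d=1,2,3,6$. We construct new ones with $d=5,10,30$, so only $d=15$ remains undecided.
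\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivating Question}

Let $\Pi$ be a combinatorial polyhedron, that is, a $3$-connected planar graph. By the Koebe--Andreev--Thurston theorem, $\Pi$ determines an ideal, right-angled polyhedron $\cP=\cP(\Pi)\subset\bH^3$, unique up to isometry. It has a \emph{white} face for each vertex of $\Pi$, a \emph{black} face for each face of $\Pi$, and an ideal vertex for each edge of $\Pi$. The planes of the white faces meet the sphere at infinity in circles. Reflecting these circles repeatedly in the black faces produces a circle packing. For the tetrahedron it is the Apollonian packing.

Following Kontorovich and Nakamura \cite{KN}, we call $\Pi$ \emph{integral} if some M\"obius image of its packing has only integer curvatures. We call it \emph{superintegral} if the same holds for the \emph{superpacking}, which is the orbit of the white circles under the group $\Gamma(\cP)$ generated by the reflections in all faces. The following question is singled out in \cite{KN} as a fundamental problem.

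\begin{question}\label{q:main}
Which polyhedra are integral?
\end{question}

If $\Pi$ is superintegral, then $\Gamma(\cP)$ is arithmetic \cite{KN}. Allcock, Devlin, Felikson, Kontorovich and Whitehead \cite{ADFKW} recently showed that the arithmetic examples fall into three commensurability classes, those of the tetrahedron, the square pyramid and the cuboctahedron. Their proof goes through the Scharlau--Walhorn list of maximal arithmetic reflection groups. Integral polyhedra need not be arithmetic, as the hexagonal pyramid shows \cite{KN}. So that list does not apply to them, and \cite{ADFKW} leaves their classification open.

\subsection{Reformulation}

There are infinitely many integral polyhedra, since one can double any of them across a black face. We therefore look for an invariant. The cross-ratios of the ideal vertices of an integral $\cP$ generate an imaginary quadratic field $\Q(\sqrt{-d})$, with $d=d(\Pi)$ squarefree. Equivalently, every cusp of $\cP$ is a rectangle whose aspect ratio lies in $\sqrt d\,\Q$. This field determines the rational quadratic form preserved by $\Gamma(\cP)$; see \S\ref{sec:background}.

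\begin{question}\label{q:field}
Which values of $d$ occur? Are there finitely many?
\end{question}

The three arithmetic classes have $d=1,2,6$, and the hexagonal pyramid has $d=3$. Chait-Roth, Cui and Stier \cite{CCS} examined all polyhedra with at most seven vertices, and their integral examples come from the tetrahedron and these two pyramids. To our knowledge no other value, and no bound on $d$, was known.

\subsection{Results}

\begin{theorem}\label{thm:main}
If $\Pi$ is an integral polyhedron, then $d(\Pi)$ divides $30$.
\end{theorem}

\begin{theorem}\label{thm:examples}
Each of $d=1,2,3,5,6,10,30$ occurs. The values $5$, $10$ and $30$ are attained by polyhedra with $10$, $14$ and $13$ vertices, which are integral but not superintegral.
\end{theorem}

These theorems answer Question~\ref{q:field} except for the single value $d=15$, which we have neither realized nor excluded. They do not give a combinatorial list of all integral polyhedra.

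\subsection{Application to Superpackings and Tilings}

The proof also controls how superintegrality can fail, and it shows that all integral polyhedra are built from finitely many pieces.

\begin{corollary}\label{cor:apps}\leavevmode
\begin{enumerate}
\item The superpacking of an integral polyhedron has a M\"obius image with all curvatures in $\Z[1/30]$.
\item An integral polyhedron with $d=1$ is superintegral.
\item There is a finite set of convex hyperbolic polyhedra such that $\cP(\Pi)$ is tiled by isometric copies of its members whenever $\Pi$ is integral.
\end{enumerate}
\end{corollary}

Kontorovich and Nakamura observed that the group of the hexagonal pyramid has entries in $\Z[1/3]$, and asked whether all integral, non-superintegral packings arise in a similar way. For polyhedral packings, part (1) shows that the primes $2,3,5$ always suffice. The tiles in part (3) are not claimed to be ideal or right-angled.

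\subsection{Outline of the Proofs}

Integrality places the normals of the black faces in a lattice $L$, and $L$ assigns a horoball to each vertex of $\cP$. Fix a point of $\bH^3$ and consider the vertex whose horoball is farthest from it. This vertex satisfies a family of triangle inequalities. In \S\ref{sec:farthest} we apply them inside one white face, and find that white faces come in eight types. In \S\ref{sec:primes} we show that if a prime larger than $5$ divides $d$, then the farthest vertex lies on a face of type $7$. In \S\ref{sec:seven} we examine its neighbors and reduce to $d=7$ and $d=14$. These two values are excluded in \S\ref{sec:last}. The new polyhedra are constructed in \S\ref{sec:construct}. No classification of reflection groups and no machine computation is used.

Several ingredients have earlier sources. The connection between integral packings and imaginary quadratic fields is developed by Stange \cite{Stange} and Martin \cite{Martin}. Our distances between horoballs are Penner's $\lambda$-lengths \cite{Penner}. Choosing an extremal feature of a polyhedron is in the spirit of Nikulin's narrow parts \cite{Nik1}. The lattices of the white faces belong to Nikulin's classification of $2$-reflective lattices of rank three \cite{Nik2}, although we derive what we need directly. Short and long edges play a similar role in \cite[\S6]{ADFKW}.

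\section{Terminology, Notation, and Background}\label{sec:background}

\subsection{Integrality}

Let $V=\R\times\mathbb C\times\R$, with
\[
Q(A,\beta,C)=|\beta|^2-AC,\qquad \ip xy=Q(x+y)-Q(x)-Q(y).
\]
A vector $r$ with $Q(r)=1$ represents the disc $A|z|^2-2\Re(\bar\beta z)+C<0$, which has curvature $A$ and center $\beta/A$. It also represents the plane of $\bH^3$ over the boundary of this disc. The reflection in that plane is $R_r(x)=x-\ip xr r$. The \emph{normal} of a face of $\cP$ is the vector of the disc lying away from $\cP$. Two normals have product $0$ if the faces share an edge, and $-2$ if the faces touch only at an ideal vertex. A lattice is \emph{even} if $Q$ is integral on it, and a \emph{root} is a lattice vector with $Q=1$.

\begin{prop}\label{prop:criterion}
$\Pi$ is integral if and only if $\ip r{r'}\in\Z$ for all black normals $r,r'$.
\end{prop}

\begin{proof}
Let $\Gamma$ be generated by the black reflections. Each vertex of $\cP$ is represented by the sum of its two black normals, so the black normals span $V$. Any two black faces are joined by a chain of touching black faces. It follows that $\Gamma$ acts irreducibly on $V$.

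Suppose $\Pi$ is integral, and let $\Lambda$ be the $\Z$-span of the $\Gamma$-orbit of the white normals. The $\Gamma$-translates of the curvature functional span $V^*$ and are integral on $\Lambda$. So $\Lambda$ is a $\Gamma$-invariant lattice, and $\ip r{r'}^2=\operatorname{tr}(R_rR_{r'})$ is an integer. The image of $1-R_r$ shows that $cr\in\Lambda\otimes\Q$ for some real $c\ne0$. Since $(1-R_{r'})(cr)=c\ip r{r'}r'$, the same $c$ works for touching faces, and hence for all black faces. The same formula then shows that $\ip r{r'}$ is rational, so it is an integer.

Conversely, suppose the black normals span an even lattice $L$. Each white normal is orthogonal to a hyperplane spanned by black normals, so it is a real multiple of a vector of $L$. Touching white faces have rational product, so all white normals lie in $cL$ for a single real $c$. Their $\Gamma$-orbit also lies in $cL$. Send a null vector of $L$ to $\infty$ and rescale.
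\end{proof}

From now on $\cP$ is any ideal, right-angled polyhedron with a checkerboard coloring whose black normals have integer products. We call such a $\cP$ integral, and we fix a maximal even lattice $L$ containing its black normals. A \emph{mirror} is the plane of a root of $L$. We identify each vertex of $\cP$ with its primitive null vector in $L$, taken in the future cone, and put
\[
n(q,q')=-\ip q{q'},\qquad \lambda(q,q')=\sqrt{n(q,q')}.
\]

\subsection{The Frame of a Vertex}

\begin{lemma}\label{lem:frame}
There is a field $K=\Q(\sqrt{-d})$ with the following property. For every vertex $p$ there are coordinates in which $L=\Z\times\cO_K\times\Z$, $p=(0,0,1)$, and the black faces at $p$ lie over lines $\Re z\in\frac12\Z$.
\end{lemma}

\begin{proof}
If $\ip pL=m\Z$, then $L+\Z p/m$ is even, so $m=1$. Thus $p$ lies in a unimodular hyperbolic plane, which splits off from $L$. The complement is a maximal even positive definite binary lattice. It contains a root, namely the projection of a black normal at $p$. So it is a ring of integers $\cO_K$ with its norm form, and we may take that root to be $\pm1$. The determinant of $Q$ on $L\otimes\Q$ is $-d$ modulo squares, so $K$ does not depend on $p$.
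\end{proof}

We call these coordinates the \emph{frame} of $p$. Write $z=x+iy$, and let $D$ be the discriminant of $K$. A vertex $q\neq p$ is a point of $K$ with vector $n_q(1,q,|q|^2)$. Here $n_q=n(p,q)$ is the least positive integer with $n_qq\in\cO_K$ and $n_q|q|^2\in\Z$. We have
\begin{equation}\label{eq:n}
n(q,q')=n_qn_{q'}|q-q'|^2.
\end{equation}
The vertices are not all on one circle, so their cross-ratios generate $K$.

Near $p=\infty$, the polyhedron lies over a rectangle with vertical black sides and horizontal white sides. We freely translate and reflect this rectangle to $[0,k/2]\times[0,h]$, which does not affect \eqref{eq:n}. We call the integer $k=k_p$ the \emph{width} of $p$, and $h=h_p$ its \emph{height}. The four neighbors of $p$ are the \emph{corners} of the rectangle. The two white faces at $p$ are called \emph{opposite}.

\begin{lemma}\label{lem:edge}
Let $pq$ be an edge, and put $n=n(p,q)$ and $w=nh_ph_q$. Then $nk_pk_q\ge4$ and $w\ge1$. We have $w=1$ exactly when the black face through $pq$ is a triangle. If $n',n''$ belong to the two adjacent edges of that black face, then $n'n''(w-1)^2/n\in\Z$.
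\end{lemma}

\begin{proof}
In the frame of $p$, put $q=0$. The frame of $q$ is obtained by inversion in the circle $|z|^2=1/n$. Let $q',q,p,q''$ be consecutive vertices of the black face. Then $q''=ih_p$ and $q'=i/(nh_q)$, with $n_{q''}=n''$ and $n_{q'}=nn'h_q^2$. The point $q'$ lies between $q$ and $q''$, and equals $q''$ exactly when the face is a triangle. By \eqref{eq:n}, $n(q',q'')=n'n''(w-1)^2/n$. The same argument for the white face gives $n(k_p/2)(k_q/2)\ge1$.
\end{proof}

\section{The Farthest Vertex and the Types of White Faces}\label{sec:farthest}

Fix $O\in\bH^3$, viewed as a future timelike vector, and put $\varphi(q)=-\ip Oq$. If $O$ lies at height $\tau$ over the point $z$ in the frame of $p$, then
\begin{equation}\label{eq:phi}
\varphi(q)/\varphi(p)=n_q\bigl(|z-q|^2+\tau^2\bigr).
\end{equation}
A \emph{farthest vertex} of $\cP$ is one that maximizes $\varphi$.

\begin{lemma}\label{lem:far}
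Suppose $p$ maximizes $\varphi$ on a set of vertices, and $q,q'$ are two other members of the set. Then in the frame of $p$,
\[
|q-q'|<n_q^{-1/2}+n_{q'}^{-1/2}.
\]
Equivalently, $\lambda(q,q')<\lambda(p,q)+\lambda(p,q')$.
\end{lemma}

\begin{proof}
By \eqref{eq:phi}, $|z-q|<n_q^{-1/2}$ and $|z-q'|<n_{q'}^{-1/2}$. The second form follows from \eqref{eq:n}.
\end{proof}

Let $G$ be a white face. In the untranslated frame of one of its vertices, $G$ lies over a line $y=t\sqrt{|D|}/2$, where $t=a/b$ is a fraction in lowest terms. Let $b_0$ be the odd part of $b$.

\begin{prop}\label{prop:types}
The integer $b$ depends only on $G$; we call it the \emph{type} of $G$. The possible types, and the values of $n$ on the edges of $G$, are as follows.
\[
\begin{array}{l|cccccccc}
b&1&2&3&4&5&6&7&10\\\hline
\text{short edge}&1&2&3&8&5&6&7&10\\
\text{long edge}&4&4&12&8&20&12&28&20
\end{array}
\]
Moreover $b_0\mid d$. Even types require $D$ even, and type $4$ requires $d$ even. For odd $b$, the edge over $x=s/2$ is short exactly when $s\equiv Da\pmod2$. For $b=2,6,10$, it is short exactly when $s\equiv d\pmod 2$.
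\end{prop}

Thus, for $b\neq4$, short edges have $n=b$ and long edges have $n=4b_0$. At a vertex of odd width $G$ has one edge of each kind, and at a vertex of even width its two edges are of the same kind.

\begin{proof}
Let $M\subset L$ be the sublattice orthogonal to the normal of $G$. It consists of the vectors $(A,(X+Y\sqrt D)/2,C)\in L$ with $Y=At$. So $M$ has a basis consisting of $p$, the root $(0,1,0)$, and a vector with $A=b$. Its Gram determinant is $-2b^2$, so $b$ depends only on $G$.

A corner on $G$ has the form $q=(s+t\sqrt D)/2$, with $|q|^2=(s^2+|D|t^2)/4$. The odd part of $n_q$ is therefore $b_0^2/\gcd(b_0,d)$. Its $2$-part is
\begin{itemize}
\item $1$ or $4$ if $b$ is odd, according as $s\equiv Da\pmod 2$ or not;
\item $2$ or $4$ if $D$ is even and $b\equiv2\pmod4$, according as $s\equiv d\pmod 2$ or not;
\item $8$ if $d$ is even and $b\equiv4\pmod8$;
\item at least $16$ in all other cases.
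\end{itemize}
Now let $p$ maximize $\varphi$ among the vertices of $G$. By Lemma~\ref{lem:far}, its two corners on $G$ satisfy
\begin{equation}\label{eq:width}
k/2<n_q^{-1/2}+n_{q'}^{-1/2}.
\end{equation}
This excludes the fourth case. It also forces the odd part of $n_q$ to be less than $9$ in the first case, less than $6$ in the second, and equal to $1$ in the third. So $b_0^2/\gcd(b_0,d)$ is $1$ or a prime. It therefore equals $b_0$, and $b_0\mid d$.
\end{proof}

Suppose the white faces at a vertex have types $b$ and $b'$. Put $m=\operatorname{lcm}(b_0,b_0')$, which divides $d$, and define $j$ and $\nu$ by
\[
h=\frac{j\sqrt d}{2m},\qquad \nu=4mh^2=\frac dm\,j^2.
\]
If neither type is $4$, call the vertex \emph{aligned} when each of its black faces has two short or two long edges there.

\begin{lemma}\label{lem:nu}
We have $2j\in\Z$, and $2j$ is odd when exactly one of the types is $4$. Suppose neither type is $4$. Then $j\in\Z$, and the vertex is aligned exactly when $\nu$ is even. If in addition $D$ is even, then $j\equiv b+b'\pmod2$.
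\end{lemma}

\begin{proof}
If $D$ is odd, then $j=m(t'-t)\equiv a'-a\pmod2$. If $D$ is even, then $j=2m(t'-t)$. Compare with the description of the short edges in Proposition~\ref{prop:types}.
\end{proof}

\begin{lemma}\label{lem:hexagon}
A face $G$ of type $7$ is a union of ideal hexagons bounded by mirrors, which we call \emph{chambers}. In the frame of any vertex of a chamber, the chamber has width $1$. If its short side is over $x=0$, its other five vertices are
\[
x=0,\ \tfrac27,\ \tfrac13,\ \tfrac37,\ \tfrac12,\qquad\text{with}\qquad n=7,\ 49,\ 63,\ 49,\ 28.
\]
All vertices of these chambers are vertices of $\cP$.
\end{lemma}

\begin{proof}
Take a vertex $p$ of $G$ and a mirror $x=0$ whose edge is short. The vector $q$ of the other end of this edge, the root $r$ of the mirror, and $p$ span a lattice of determinant $-98$. So they form a basis of $M$, in which
\[
Q(Aq+\beta r+Cp)=\beta^2-7AC.
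\]
Any two roots of $M$ have product $\pm2$ modulo $7$, so their mirrors do not cross. The roots
\[
(A,\beta,C)=(0,-1,0),\ (1,1,0),\ (6,13,4),\ (3,8,3),\ (4,13,6),\ (0,1,1)
\]
bound the stated hexagon. The sums of cyclically consecutive roots are primitive null vectors. So the hexagon has width $1$ at each vertex, and no mirror is a diagonal of it. The sides of $G$ are mirrors, so $G$ is a union of such hexagons.
\end{proof}

\section{Large Primes}\label{sec:primes}

Let $p$ be a farthest vertex of $\cP$, with white faces of types $b,b'$. Inequality \eqref{eq:width} holds for both faces. Hence either $k=1$, or $k=2$ and all four edges are short with $b,b'\le3$. When $k=1$, Lemma~\ref{lem:far} applied to two corners gives
\begin{align}
\nu&<m\bigl(b_0^{-1/2}+b_0'^{\,-1/2}\bigr)^2&&\text{if $p$ is aligned},\label{eq:al}\\
\nu&<m\bigl(\bigl(b_0^{-1/2}+b_0'^{\,-1/2}\bigr)^2-1\bigr)&&\text{if $p$ is not aligned},\label{eq:nal}\\
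\nu&<1+\sqrt{2b_0'}-b_0'/2\le2&&\text{if $b=4$}.\label{eq:four}
\end{align}
For the first two inequalities we use the two long corners, which are adjacent in \eqref{eq:al} and diagonally opposite in \eqref{eq:nal}. For the third we use a corner of the second face with $n\ge4b_0'$, and the corner diagonally opposite to it.

\begin{prop}\label{prop:primes}
If a prime $\ell\ge7$ divides $d$, then every farthest vertex lies on a face of type $7$.
\end{prop}

\begin{proof}
Suppose $b,b'\ne7$. Then $\ell$ divides $d/m$.

If one type is $4$, then $d$ is even and $\nu\ge14/4$, contrary to \eqref{eq:four}. If $p$ is not aligned, then $k=1$ and $\nu\ge7$, whereas the right side of \eqref{eq:nal} is less than $6$.

So $p$ is aligned, and $\nu$ is an even multiple of $\ell$. Either $\nu\ge22$, or $\nu=14$. In the latter case $d$ is even and $j=1$, so $b$ and $b'$ have different parity.

If $k=2$, two diagonally opposite corners give $h^2+1<(b^{-1/2}+b'^{\,-1/2})^2$. This implies $\nu<18$, and $\nu<8$ when $b,b'$ have different parity. Both possibilities for $\nu$ are excluded.

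If $k=1$, the right side of \eqref{eq:al} is less than $16$, and it is less than $11$ unless $\{b_0,b_0'\}=\{3,5\}$. So $\nu=14$, and $\{b,b'\}$ is $\{3,10\}$ or $\{5,6\}$. Compare the short corner of the even type with the long corner of the odd type. This gives
\[
h^2+\tfrac14<(10^{-1/2}+12^{-1/2})^2\qquad\text{or}\qquad h^2+\tfrac14<(6^{-1/2}+20^{-1/2})^2.
\]
In both cases $\nu=60h^2<9$, a contradiction.
\end{proof}

\section{Faces of Type 7}\label{sec:seven}

Suppose a farthest vertex $p$ lies on a face $G$ of type $7$. Then $k_p=1$. Let $q_1$ and $q_2$ be the neighbors of $p$ along the short and the long edge of $G$. Write $d=7d'$. At each vertex of $G$ put
\[
\sigma=14h/\sqrt d,\qquad u=28h^2=d'\sigma^2.
\]
If the opposite face has type $1$, $2$ or $7$, then $\sigma=j$ is an integer. For type $4$, $\sigma$ is half an odd integer. For the other types, $\sigma=j/b_0'$ has denominator $b_0'$. We write $\sigma,u$ for the values at $p$, and $\sigma_i,u_i$ for the values at $q_i$.

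\begin{prop}\label{prop:seven}
The vertices $q_1$ and $q_2$ have width $1$, and one of the following holds.
\begin{enumerate}
\item $d=7$, and the face opposite $G$ at $p$ has type $1$, with $\sigma=2$. At $q_2$ the opposite face has type $1$ with $\sigma_2=4$, or type $7$ with $\sigma_2=1$.
\item $d=14$ and $\{\sigma,\sigma_1\}=\{1,2\}$. The black face through $pq_1$ is a triangle, whose other two white neighbors have types $1$ and $2$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the neighbors of $p$.}
In the frame of $q_1$ we have $p=0$ with $n=7$, and $q_2=\frac27$ with $n=49$. In the frame of $q_2$ we have $p=0$ with $n=28$, and $q_1=\frac1{14}$ with $n=49$. By Lemma~\ref{lem:far}, every other vertex $q$ satisfies
\begin{equation}\label{eq:test}
\lambda(q_2,q)-\lambda(p,q)<2\sqrt7,\qquad \lambda(q_1,q)-\lambda(p,q)<\sqrt7.
\end{equation}
Suppose $q_i$ has width $k\ge2$. Take $q=k/2$, the next vertex of $G$, which has $n\ge7$. For $i=1$ the first difference is at least $\sqrt7(5-\sqrt7)$. For $i=2$ the second is at least $\sqrt7(\frac{13}2-2\sqrt7)$. Both violate \eqref{eq:test}, so both widths are $1$.

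Let the face opposite $G$ at $q_i$ have type $b''$. It has a corner $q$ with $n\ge4b_0''$, over $x=0$ or $x=\frac12$. Substituting this corner in \eqref{eq:test} gives
\begin{gather*}
\sqrt{b_0''}\,\min\bigl\{\sqrt{16+7u_1}-\sqrt{u_1},\ \sqrt{9+7u_1}-\sqrt{7+u_1}\bigr\}<2\sqrt7,\\
\sqrt{b_0''}\,\min\bigl\{\sqrt{1+7u_2}-2\sqrt{u_2},\ \sqrt{36+7u_2}-2\sqrt{7+u_2}\bigr\}<\sqrt7.
\end{gather*}
The left sides are increasing for $u_i\ge1$. They yield the following strict upper bounds.
\begin{equation}\label{eq:bounds}
\begin{array}{c|cccc}
b_0''&1&3&5&7\\\hline
u_1&13&5&3.2&3\\
u_2&19&6&3.5&2
\end{array}
\end{equation}
For the edge $pq_1$, Lemma~\ref{lem:edge} has $w=\frac14\sqrt{uu_1}=\frac14d'\sigma\sigma_1\geq1$. In particular $u>16/13$.

\emph{Step 2: the vertex $p$.}
Let the face opposite $G$ at $p$ have type $b'$.

Suppose $b'=7$. Then \eqref{eq:nal} is impossible, so $p$ is aligned and $j$ is even. This gives $\nu\ge4$, contrary to \eqref{eq:al}. Suppose $b'=4$. Then \eqref{eq:four} gives $u<1.25$. Since $d'$ is even and $2j$ is odd, $u=\frac12$, which is too small. In the remaining cases $u=\nu/b_0'$.

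If $p$ is not aligned, then \eqref{eq:nal} forces $b_0'=1$ and $\nu<6.3$. If $p$ is aligned, compare the long corner of the opposite face with the vertex $x=\frac13$ of the chamber. This gives
\[
\tfrac1{36}+h^2<\bigl(63^{-1/2}+(4b_0')^{-1/2}\bigr)^2,
\]
so $\nu<10.2,\ 12.2,\ 13.3$ for $b_0'=1,3,5$ respectively.

Now $\nu=(d'/b_0')j^2$, it is even exactly when $p$ is aligned, and $7\nmid d'$. When $b_0'>1$, $\nu$ is prime to $b_0'$. Together with $u>16/13$, this leaves
\[
\begin{array}{c|l|l}
b_0'&\nu&(d,\sigma)\\\hline
1&2,3,4,5,6,8,10&(14,1),\ (21,1),\ (7,2),\ (35,1),\ (42,1),\ (14,2),\ (70,1)\\
3&4,8,10&(21,\frac23),\ (42,\frac23),\ (210,\frac13)\\
5&8,12&(70,\frac25),\ (105,\frac25)
\end{array}
\]

\emph{Step 3: congruences.}
Suppose the face opposite $G$ at $q_i$ does not have type $7$. Then the last assertion of Lemma~\ref{lem:edge} gives $w\equiv1\pmod7$ for the edge $pq_i$. Here fractions with denominator prime to $7$ are read modulo $7$. So
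\begin{equation}\label{eq:cong}
d'\sigma\sigma_1\ge4\ \text{ and }\ d'\sigma\sigma_1\equiv4\pmod 7\quad(i=1),\qquad\quad d'\sigma\sigma_2\equiv1\pmod7\quad(i=2).
\end{equation}
If $d'\ge3$, then \eqref{eq:bounds} rules out type $7$ at both $q_1$ and $q_2$. For each such pair $(d,\sigma)$, the next table chooses an index $i$ and lists every $\sigma_i$ permitted by \eqref{eq:bounds}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|l}
(d,\sigma)&i&\sigma_i&d'\sigma\sigma_i\\\hline
(21,1)&1&1,2,\frac13,\frac23&3,6,1,2\\
(35,1)&1&1,\frac15,\frac25,\frac35&5,1,2,3\\
(105,\frac25)&1&\frac13,\frac15,\frac25&2,\frac65,\frac{12}5\\
(210,\frac13)&1&\frac12,\frac13,\frac15&5,\frac{10}3,2\\
(21,\frac23)&2&1,2,\frac13,\frac23,\frac43&2,4,\frac23,\frac43,\frac83\\
(42,1)&2&1,\frac12,\frac32,\frac13,\frac23&6,3,9,2,4\\
(42,\frac23)&2&1,\frac12,\frac32,\frac13,\frac23&4,2,6,\frac43,\frac83\\
(70,1)&2&1,\frac12,\frac15,\frac25&10,5,2,4\\
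(70,\frac25)&2&1,\frac12,\frac15,\frac25&4,2,\frac45,\frac85
\end{array}
\]
No entry satisfies \eqref{eq:cong}. So $d=7$ or $d=14$.

Let $d=7$. If the opposite face at $q_2$ has type $7$, then \eqref{eq:bounds} gives $\sigma_2=1$. If it has type $1$, then $\sigma_2^2<19$ and $2\sigma_2\equiv1\pmod 7$, so $\sigma_2=4$.

Let $d=14$. Type $7$ at $q_1$ would make $\sigma_1$ even, contrary to \eqref{eq:bounds}. So $\sigma_1\in\{\frac12,1,\frac32,2,\frac52\}$, and \eqref{eq:cong} gives $\sigma\sigma_1=2$. Thus $w=1$ and the black face is a triangle. By Lemma~\ref{lem:nu}, the value $2$ belongs to type $1$ and the value $1$ to type $2$.
\end{proof}

\section{The Last Two Cases}\label{sec:last}

\subsection{The case $d=14$}

Suppose an integral $\cP$ with $d=14$ exists. An ideal, right-angled polyhedron with $N$ vertices has volume at least $(N-2)v_8/4$, where $v_8$ is the volume of the regular ideal octahedron \cite{Atkinson}. So only finitely many lie below any given volume, and we may choose $\cP$ of least volume.

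Call a root $r$, and its mirror, \emph{even} if $\ip rL\subseteq2\Z$. In any frame this means that the coordinates $A$ and $C$ are even. The mirrors over $x\in\Z$ are even, so the short edges of faces of odd type lie on even mirrors.

\begin{lemma}\label{lem:fold}
At most one even mirror meets the interior of $\cP$.
\end{lemma}

\begin{proof}
An even root $(A,X+Y\sqrt{-14},C)$ has $X^2+14Y^2\equiv1\pmod4$, so $X$ is odd and $Y$ is even. Two even roots therefore have product $2$ modulo $4$, and their mirrors do not cross.

An even mirror $Z$ can cross another mirror only at a right angle. If $Z$ crosses a white plane $y=t\sqrt{14}$, the cosine of the angle is $\sqrt{14}\,|Y-At|$. This number is $0$ or at least $2\sqrt{14}/7>1$. So $Z$ is orthogonal to every face it crosses.

If $Z$ meets the interior of $\cP$, the double of either part of $\cP$ across $Z$ is thus again ideal and right-angled. It inherits the coloring, and its black normals lie in $L$. By minimality, $Z$ bisects the volume of $\cP$. Two planes that do not cross cannot both do so.
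\end{proof}

\begin{prop}\label{prop:14}
No integral polyhedron has $d=14$.
\end{prop}

\begin{proof}
Apply Propositions~\ref{prop:primes} and~\ref{prop:seven} with any $O$. The farthest vertex $p$ is an end of a short edge $a_1a_2$ of a face $G$ of type $7$, and both ends have width $1$. This edge lies on a black triangle $a_1a_2c$. The edge $a_1c$ is a short edge of a face of type $1$, and $a_2c$ is a short edge of a face of type $2$. The height of $a_2$ is $\sqrt{14}/14$.

Since $n(a_1,c)=1$, Lemma~\ref{lem:edge} gives $k_c\ge4$. In the frame of $c$, put the triangle over $x=0$. Then the even mirror $Z$ over $x=1$ meets the interior of $\cP$. By Lemma~\ref{lem:fold} it is the only such mirror. \emph{Now choose $O\in Z$} and repeat the construction. We obtain the same picture, with the same $Z$.

The root of $Z$ is $2c-r$, where $r$ is the normal of the triangle. So in the frame of $a_2$, the circle of $Z$ has curvature $2n(a_2,c)=4$ and center $(\frac14,\sqrt{14}/14)$. For a vertex $q=x$ of the chamber of $G$ at $a_2$ we get
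\[
|\ip Zq|=4n_q\bigl(x^2-\tfrac x2+\tfrac1{14}\bigr).
\]
At the five points of Lemma~\ref{lem:hexagon} this equals $2,2,4,8,8$.

Let $s,s'$ be the last two of these points. They are joined by a short side of the chamber, and each has a long side leading to a vertex with value $4$. Work in the frame of either one, with the chamber over $0\le x\le\frac12$ and its long side over $x=0$. The values $8,4,8$ show that $Z$ is the hemisphere of radius $\frac18$ centered at
\[
z_0=\bigl(\tfrac18,\ \sqrt{14}/28\bigr).
\]
We draw three conclusions, each valid at both $s$ and $s'$.

\emph{The width is $1$.} The point $O$ lies strictly between the planes $x=0$ and $x=\frac12$. Suppose $G$ extended across a side of the chamber at $s$ or $s'$. That side does not contain $a_1$ or $a_2$, since they have width $1$. The reflection of $p$ in it would then be a vertex of $\cP$ farther from $O$ than $p$.

\emph{The possible heights.} Before translation, the center of $Z$ has imaginary part $Y\sqrt{14}/8$ with $Y$ even. So $G$ has $t+\frac1{28}\in\frac14\Z$, that is, $t\equiv-\frac27\pmod1$. The opposite face has $t'\in\frac14\Z\cup\frac17\Z$. Hence $28h/\sqrt{14}$ is $1$ (type $4$), $4$ (type $7$), $8$ (type $1$), or at least $12$.

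\emph{Only the values $1$ and $8$ occur.} The other chamber vertices are $q=0,\frac1{14},\frac16,\frac3{14},\frac12$, with $n_q=28,49,63,49,7$. One of them is $p$. By \eqref{eq:phi}, the ratio of $\varphi(p)$ to the value of $\varphi$ at our vertex is at most
\[
\max_q\ n_q\bigl(|q-z_0|+\tfrac18\bigr)^2<4.5.
\]
Also $O$ has $y<0.26$. For the value $4$, the opposite face has a vertex with $n=63$ at $y=\sqrt{14}/7$, and its ratio exceeds $63(0.274)^2>4.5$. For values at least $12$, there is a corner with $n\ge4$ at $y>1.6$, and its ratio exceeds $4(1.34)^2>4.5$. Both contradict the choice of $p$.

Lemma~\ref{lem:edge} requires $7h_sh_{s'}\ge1$, so the value $1$ cannot occur at both $s$ and $s'$. At one of them, the opposite face therefore has type $1$. Its short edge ends at a corner of width at least $4$, again by Lemma~\ref{lem:edge}. Some even mirror through that corner meets the interior of $\cP$. The corner has $y>1$, so this mirror is not $Z$. This contradicts Lemma~\ref{lem:fold}.
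\end{proof}

\subsection{The case $d=7$}

Here all white faces have type $1$ or $7$. We write the height of every vertex as $\sigma\sqrt7/14$. Then $\sigma$ is an integer, and it is even exactly when the vertex is aligned.

\begin{prop}\label{prop:7}
No integral polyhedron has $d=7$.
\end{prop}

\begin{proof}
We use the notation of Proposition~\ref{prop:seven}(1). In the frame of $p$ we have $q_1=0$ and $q_2=\frac12$. The opposite face $G'$ has corners $c=i/\sqrt7$ with $n=1$, and $q=\frac12+i/\sqrt7$ with $n=4$.

Consider the point $o=\frac38+i\sqrt7/56$, with vector $4(1,o,|o|^2)$. This vector lies in $L$, because $n_c=1$, $4(o-c)=(3-\sqrt{-7})/2$ and $4|o-c|^2=1$. So $N(v)=-\ip ov$ is an integer for every vertex $v$. The point $o$ is outside the discs of $G$ and $G'$.

Move $o$ to $\infty$, so that $n(v,v')=N(v)N(v')|v-v'|^2$. Write $[X,Y]$ for the point $(X+Y\sqrt{-7})/8$ in this picture. By \eqref{eq:n}, we may arrange the following positions.
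\[
\begin{array}{c|ccccc}
v&p&q_1&q_2&c&q\\\hline
\text{position}&[0,0]&[0,-2]&[7,5]&[-3,-1]&[-5,1]\\
N(v)&4&4&2&1&2
\end{array}
\]
If $O$ lies at height $\tau$ over $z$ in this picture, then $\varphi(v)$ is proportional to $N(v)(|z-v|^2+\tau^2)$.

We will pass back to the frames of three vertices $v$ with $N(v)=2$. In such a frame $N(v')=2n_{v'}|o-v'|^2$, so two known vertices of a white face locate $o$. Each time, with the long side over $x=0$, we will find $o=(\frac14,\sigma_0\sqrt7/14)$. If $v$ has width $1$, the long corner $v'$ of the opposite face then satisfies
\begin{equation}\label{eq:N}
N(v')=\frac{n_{v'}}{56}\bigl(7+4(\sigma-\sigma_0)^2\bigr),\qquad n_{v'}=4\text{ or }28.
\end{equation}
This corner lies over $x=0$ for even $\sigma$, and over $x=\frac12$ for odd $\sigma$.

\emph{Step 1: the vertex $q_2$.} Here $\sigma_0=\frac12$. In both alternatives of Proposition~\ref{prop:seven}(1) we get $N(v')=4$, with $v'=[2,6]$ or $v'=[14,10]$ respectively. Since $\varphi(q_1)\le\varphi(p)$, we have $\Im z\le-\sqrt7/8$. Since $\varphi(v')\le\varphi(p)$, it follows that $\Re z\ge37/8$. Hence $\cP$ has no vertex $v\ne p$ of either of the following kinds, as it would be farther than $p$:
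\begin{itemize}
\item[(F1)] $N(v)\ge4$, $\Re v\le0$ and $\Im v\ge0$;
\item[(F2)] $N(v)\ge8$, $\Re v\le\frac98$ and $\Im v\ge-\sqrt7/8$.
\end{itemize}
For (F2), note that $2|z-v|^2>|z|^2$ on these ranges.

\emph{Step 2: the vertex $q$.} The circle of $G'$ has center $-\frac38+i\sqrt7/56$ and radius $1/\sqrt7$, so it lies in the region of (F2). In the frame of $q$, the vertices $p$ and $c$ give $\sigma_0=\frac72$.

Suppose $q$ has width $k\ge2$. For $k=2$ or $k\ge4$, the next vertex of $G'$ has $N\ge8$. For $k=3$ it is $[-6,0]$, with $N=4$. All of these are forbidden, so $k=1$. The black faces at $q$ are then the unit circles centered at $[1,3]$ (over $x=0$) and $[-11,-1]$ (over $x=\frac12$).

Lemma~\ref{lem:edge} for the edge $pq$ gives $\sigma\ge4$. The corners on the opposite face $W$ therefore lie on the first circle, or on the upper half of the second. Both lie in the region of (F2). If $W$ has type $1$, then $7\mid\sigma$, and by \eqref{eq:N} its long corner is $[-10,2]$ with $N=4$, or has $N\ge32$. If $W$ has type $7$ and $\sigma\ge5$, its long corner has $N\ge8$. All of these are forbidden. So $W$ has type $7$ and $\sigma=4$.

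\emph{Step 3: the face $W$.} The circle of $W$ has center $[-19,7]$ and radius $\sqrt7$, and it lies in the region of (F2). By Lemma~\ref{lem:hexagon}, the chamber of $W$ at $q$ has vertices
\[
q,\quad[2,6],\quad[2,8],\quad s=[-5,13],\quad[-19,15],\quad[-19,-1],
\]
with $N=2,4,4,2,1,1$. In the frame of $s$ we find $\sigma_0=\frac12$.

If $s$ had width at least $2$, then $W$ would have a vertex at $x=-\frac12$ or $x=1$, with $N=8$ or $N=32$. This is forbidden. So the black faces at $s$ are the unit circles centered at $[1,11]$ (over $x=0$) and $[-11,15]$ (over $x=\frac12$). Both lie in the region of (F2), and the second lies in the region of (F1).

Consider the long corner $v'$ of the face opposite $W$ at $s$. The integer \eqref{eq:N} is at least $8$, with two exceptions, in both of which it equals $4$. One is type $7$ with $\sigma=1$, and then $v'$ lies on the second circle. The other is type $1$ with $\sigma=4$, and then $v'=[0,14]$. In every case $v'$ is forbidden.
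\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If a prime larger than $5$ divides $d$, then $d\in\{7,14\}$ by Propositions~\ref{prop:primes} and~\ref{prop:seven}. Propositions~\ref{prop:14} and~\ref{prop:7} exclude these values. As $d$ is squarefree, it divides $30$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
Every white face now has type $b\in\{1,2,3,4,5,6,10\}$. In the frame of one of its vertices, its reflection is $z\mapsto\bar z+t\sqrt D$. This preserves $L\otimes\Z[1/b]$, so $\Gamma(\cP)$ preserves $L\otimes\Z[1/30]$. If $d=1$, then $b\le2$ and $t\sqrt D\in\cO_K$, so $\Gamma(\cP)$ preserves $L$. Parts (1) and (2) follow as in the proof of Proposition~\ref{prop:criterion}.

For (3), a white plane is orthogonal to $(0,b\sqrt D,a|D|)\in L$, which has $Q=b^2|D|\le12000$. The planes orthogonal to vectors of $L$ with $0<Q\le12000$ form a locally finite arrangement, and $\cP$ is a union of its closed cells. The group $\mathrm O(L)$ preserves the arrangement and has finite covolume. High in any cusp only vertical planes occur, and they form a periodic pattern. So there are finitely many orbits of cells. Finally, there are only eight possibilities for $L$.
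\end{proof}

\section{Constructing Integral Polyhedra}\label{sec:construct}

We specify a polyhedron by its black normals.

\begin{lemma}\label{lem:realize}
Suppose the faces of a combinatorial polyhedron $\Pi$ are labeled by vectors with $Q=1$. Suppose that distinct labels have product at most $-2$, with equality when the faces share an edge. Suppose also that the labels around each vertex span a $3$-dimensional space. Then, up to an overall sign, the labels are the black normals of $\cP(\Pi)$.
\end{lemma}

\begin{proof}
After an overall change of sign, the discs have disjoint interiors. Their tangencies embed the dual graph of $\Pi$ in the sphere. This graph is $3$-connected, so the gaps between the discs correspond to the vertices of $\Pi$. The discs around a gap have a common orthogonal circle, which passes through their points of tangency. These circles and the original ones form the Koebe--Andreev--Thurston configuration of $\Pi$.
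\end{proof}

In each example we write $Q$ in diagonal form. Thus $\ip xy$ is twice the corresponding diagonal bilinear form. The indices $\delta,\epsilon,\eta$ range over $\pm1$. A vertex is given by the cyclic list of its faces. For a vertex of degree more than three, we also give a linear equation satisfied by these faces.

\subsection{The case $d=5$}
Let $Q=x_1^2+5x_2^2+x_3^2-x_4^2$. The $14$ faces are
\[
a_{\delta\eta}=(\delta,0,\tfrac32\eta,\tfrac32),\qquad b_{\delta\epsilon\eta}=(2\delta,\epsilon,\eta,3),\qquad c_\epsilon=(0,\epsilon,0,2).
\]
There are $22$ edges and the following $10$ vertices.
\[
\begin{array}{l|l}
(a_{\delta+},\,b_{\delta++},\,b_{\delta+-},\,a_{\delta-},\,b_{\delta--},\,b_{\delta-+})&3\delta x_1=2x_4\\
(a_{+\eta},\,b_{+\epsilon\eta},\,c_\epsilon,\,b_{-\epsilon\eta},\,a_{-\eta})&x_4-\eta x_3=2\epsilon x_2\\
(b_{\delta\epsilon+},\,b_{\delta\epsilon-},\,c_\epsilon)&
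\end{array}
\]

\subsection{The case $d=10$}
Let $Q=x_1^2+x_2^2+x_3^2-10x_4^2$. The $15$ faces are
\begin{gather*}
a_\delta=(9\delta,11,-7,5),\quad b_\delta=(8\delta,9,-4,4),\quad c_\delta=(3\delta,4,-4,2),\quad e_\delta=(\delta,3,-1,1),\\
f_\delta=(\tfrac32\delta,1,\tfrac12,\tfrac12),\quad g_\delta=(\delta,1,-3,1),\quad h_\delta=(\delta,1,3,1),\quad o=(0,-1,0,0).
\end{gather*}
There are $27$ edges and the following $14$ vertices.
\[
\begin{array}{l|l}
(a_\delta,c_\delta,g_\delta,o,f_\delta,b_\delta)&2\delta x_1-x_3=5x_4\\
(c_+,g_+,g_-,c_-,e_-,e_+)&x_2-x_3=4x_4\\
(e_+,f_+,h_+,h_-,f_-,e_-)&2x_2+x_3=5x_4\\
(a_\delta,b_\delta,e_\delta),\ (a_\delta,c_\delta,e_\delta),\ (b_\delta,e_\delta,f_\delta),\ (f_\delta,h_\delta,o)&\\
(g_+,g_-,o),\ (h_+,h_-,o)&
\end{array}
\]

\subsection{The case $d=30$}
Let $Q=x_1^2+5x_2^2+x_3^2-6x_4^2$. The $15$ faces are
\begin{gather*}
a_{\delta\epsilon}=(7\delta,\epsilon,-1,3),\qquad b_{\delta\epsilon}=(4\delta,\epsilon,-2,2),\qquad c_{\delta\epsilon}=(\delta,\epsilon,-1,1),\\
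e_\delta=(\tfrac72\delta,0,-\tfrac32,\tfrac32),\qquad o=(0,0,1,0).
\end{gather*}
There are $26$ edges and the following $13$ vertices.
\[
\begin{array}{l|l}
(e_+,b_{++},c_{++},c_{-+},b_{-+},e_-,b_{--},c_{--},c_{+-},b_{+-})&x_3+x_4=0\\
(a_{\delta+},e_\delta,a_{\delta-},o)&3\delta x_1=7x_4\\
(a_{\delta\epsilon},b_{\delta\epsilon},c_{\delta\epsilon},o)&\delta x_1+2\epsilon x_2=3x_4\\
(a_{\delta\epsilon},b_{\delta\epsilon},e_\delta),\ (c_{+\epsilon},c_{-\epsilon},o)&
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
The tetrahedron, square pyramid, hexagonal pyramid and cuboctahedron are integral \cite{KN,CCS}, and they give $d=1,2,3,6$.

In each of the three tables, every pair of consecutive faces occurs in exactly two cycles, and the cycles at each face close up once around it. Two cycles meet in at most one face or one consecutive pair, and the Euler characteristic is $2$. So each table describes a combinatorial polyhedron.

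Direct multiplication shows that distinct vectors have integer product at most $-2$, with equality exactly for consecutive pairs. By Lemma~\ref{lem:realize} and Proposition~\ref{prop:criterion}, the three polyhedra are integral. The determinants of the three forms are $-5$, $-10$ and $-30$, which gives the values of $d$.

Finally, take the white face in the first row of each table, with $\delta=1$. Compose its reflection with the reflection in $a_{-+}$, $e_+$ or $o$ respectively. The traces are $144/5$, $32/5$ and $24/5$. So $\Gamma(\cP)$ preserves no lattice. By the argument of Proposition~\ref{prop:criterion}, these polyhedra are not superintegral.
\end{proof}

\section{Further Directions}

\begin{enumerate}
\item Is there an integral polyhedron with $d=15$? Its white faces would have types $1$, $3$ and $5$. A positive answer would make the values of $d$ exactly the divisors of $30$.

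\item The tiles in Corollary~\ref{cor:apps}(3) are far from economical. A complete answer to Question~\ref{q:main} would give a short list of tiles for each $d$, with rules for gluing them.

\item One may ask only that the black normals have rational products, so that $\Gamma(\cP)$ is quasi-arithmetic. Our proof needs the horoballs supplied by $L$, and it does not decide whether finitely many fields occur in this larger class.

\item Lemma~\ref{lem:far} does not use right angles. It may help to determine the fields of integral crystallographic packings that do not come from polyhedra.
\end{enumerate}

\begin{thebibliography}{ADFKW}

\bibitem[ADFKW]{ADFKW} D.~Allcock, P.~Devlin, A.~Felikson, A.~Kontorovich and I.~Whitehead, \emph{Arithmetic polyhedra}, arXiv:2609.05349.

\bibitem[At]{Atkinson} C.~K.~Atkinson, \emph{Volume estimates for equiangular hyperbolic Coxeter polyhedra}, Algebr. Geom. Topol. \textbf{9} (2009), 1225--1254.

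\bibitem[CCS]{CCS} D.~Chait-Roth, A.~Cui and Z.~Stier, \emph{A taxonomy of crystallographic sphere packings}, J. Number Theory \textbf{207} (2020); arXiv:1903.03563.

\bibitem[KN]{KN} A.~Kontorovich and K.~Nakamura, \emph{Geometry and arithmetic of crystallographic sphere packings}, Proc. Natl. Acad. Sci. USA \textbf{116} (2019), 436--441.

\bibitem[Ma]{Martin} D.~Martin, \emph{A geometric study of circle packings and ideal class groups}, arXiv:2202.10530.

\bibitem[N1]{Nik1} V.~V.~Nikulin, \emph{On the classification of arithmetic groups generated by reflections in Lobachevsky spaces}, Math. USSR-Izv. \textbf{18} (1982), 99--123.

\bibitem[N2]{Nik2} V.~V.~Nikulin, \emph{K3 surfaces with a finite group of automorphisms and a Picard group of rank three}, Trudy Mat. Inst. Steklov. \textbf{165} (1984).

\bibitem[Pe]{Penner} R.~C.~Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. \textbf{113} (1987), 299--339.

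\bibitem[St]{Stange} K.~E.~Stange, \emph{Visualising the arithmetic of imaginary quadratic fields}, arXiv:1410.0417.

\end{thebibliography}

\end{document}
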